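# Inference in Predictive Regressions with Unrestricted Predictor Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the cost of not knowing the dynamics of the predictors in predictive mean and quantile regressions. Consider $k$ stationary Gaussian predictors with an arbitrary spectrum and arbitrary feedback from past errors. We show that, with probability at least $1-\alpha$, all conventional $t$-statistics are bounded by $\sqrt{2\log(1/\alpha)}+Ck$, where $C$ is an absolute constant. The bound holds in finite samples for least squares with known error variance. It holds asymptotically for quantile regression with serially correlated scores and nondegenerate heteroskedasticity and autocorrelation consistent (HAC) standard errors. Versions of it cover integrated, nearly integrated and non-Gaussian predictors. No procedure can improve the order $k$: every valid test has nearly trivial power against some alternative that lies a constant times $k$ standard errors from the null. We also give an explicit switching procedure for multiple predictors that attains the rate of the quantile regression estimator without modeling persistence.

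## 1 Introduction

This paper asks how misleading conventional standard errors can be in a predictive regression when the dynamics of the predictors are unknown. Valuation ratios are persistent, and their innovations are correlated with returns, so normal critical values lead to over-rejection (Stambaugh, 1999). The usual remedy is to model the predictor as an autoregression with one root near unity and to guard against the unknown location of that root. This is the approach of Cavanagh, Elliott and Stock (1995), Campbell and Yogo (2006), Jansson and Moreira (2006), and Elliott, Müller and Watson (2015). Maynard, Shimotsu and Kuriyama (2024), henceforth MSK, develop it for quantile regression with serially correlated scores. They treat one predictor and leave the case of several open.

Such corrections depend on the model of persistence. Phillips (2014) shows that Bonferroni tests fail when the predictor is stationary. Dou and Müller (2021) show that the Campbell–Yogo test fails when the predictor has additional autoregressive and moving average roots near unity. Each enlargement of the model thus calls for a new correction. It is natural to ask whether one finite critical value works for all stationary dynamics at once and, if so, how large it must be.

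We make three contributions. First, we show that such a critical value exists. For stationary Gaussian predictors, $\sqrt{2\log(1/\alpha)}+Ck$ suffices. There is no restriction on the spectrum, the mixing rate or the conditioning of the design, and no finite-dimensional state is assumed. The key step is that presample information predicts the design matrix up to a factor that depends on neither the sample size nor the dynamics.

Second, we carry the bound over to the HAC Wald statistic of quantile regression. We also construct an explicit switching procedure for any fixed number of predictors, which answers the question left by MSK.

Third, we prove that the order $k$ is optimal among all valid procedures. Ignorance of the dynamics therefore costs a factor of order $k$ in the length of a confidence interval, and nothing in the rate of convergence.

Two lines of work are closest to ours. The first develops tests that are robust to persistence. IVX methods handle several predictors but lose a power of $T$ near a unit root (Kostakis, Magdalinos and Stamatogiannis, 2015; Lee, 2016). Other instruments and weights are used by Cai, Chen and Liao (2023), Demetrescu, Rodrigues and Taylor (2025), and Pitarakis (2025). Holberg and Ditlevsen (2023) obtain uniform validity over first-order vector autoregressions that are at most I(1) and have no seasonal unit roots. These papers describe persistence by finitely many autoregressive parameters. The sign tests of Campbell and Dufour (1995) need no such description, but they require serially independent signs.

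The second line bounds self-normalized martingales (Lai and Wei, 1982; de la Peña, Lai and Shao, 2009; Abbasi-Yadkori, Pál and Szepesvári, 2011). We use its method of mixtures. These bounds contain a log-determinant, and their applications to dependent designs involve the sample size or condition numbers (Simchowitz et al., 2018; Ziemann, 2022). Khamaru et al. (2021) and Chen et al. (2026) study the worst case over arbitrary adaptive designs, where no bound free of the sample size exists. Our lower bound is related to Mikusheva and Sølvsten (2023), who show that feedback biases least squares when there are many regressors. Under their finite-lag feedback the bias can be corrected. Under unrestricted feedback we find a loss that no procedure avoids.

Section 2 gives the model and the finite-sample results. Section 3 treats quantile regression inference, Section 4 gives the lower bound, and Section 5 concludes. Proofs and auxiliary results are in the appendices.

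We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_r$ for the $L^r$-norm, $\|\cdot\|_F$ for the Frobenius norm, $[\cdot]$ for the integer part, and $L$ for the lag operator. Matrix inequalities are in the positive semidefinite order, and $A^+$ is the Moore–Penrose inverse. For $\alpha\in(0,1/2]$, let $l_\alpha:=\log(1/\alpha)$. The positive constants $C$ and $c$ may change from line to line. They are absolute, except in the proofs of Lemmas 2 and 4, where they may depend on the constants in the assumptions.

## 2 Predictive Regression with Unrestricted Dynamics

### 2.1 Model and Assumptions

Let
$$
y_t=\gamma'z_{t-1}+u_t,\qquad z_t:=(1,x_t')',\qquad t=1,\dots,T,
$$
where $x_t\in\mathbb R^k$, $d:=k+1$, and $(x_t,u_t)$ is adapted to a filtration $\{\mathcal H_t\}_{t\in\mathbb Z}$. The design matrix $G:=\sum_{t=1}^Tz_{t-1}z_{t-1}'$ is invertible almost surely. The data-generating process may change with $T$.

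**Assumption 1.** There are an adapted white noise $v_t$ with identity covariance matrix, nonrandom matrices $A_j$, and $\mathcal H_0$-measurable vectors $x_t^0$ such that
$$
x_t=x_t^0+\sum_{j=0}^{t-1}A_jv_{t-j},\qquad t\ge0. \tag{1}
$$
There are $D\ge0$, $\bar c\ge 0$ and a real polynomial $p(L)=\prod_{i=1}^D(1-\phi_iL)$ with $|\phi_i|\le1+\bar c/T$ such that $B(L):=p(L)A(L)$ has square-summable coefficients and
$$
p(L)x_t=\mu_t+e_t,\qquad e_t:=\zeta_t+B(L)v_t,\qquad t\ge D. \tag{2}
$$
Here $\mu_t$ is nonrandom, and $\zeta_t$ has mean zero, has finite variance, and is uncorrelated with every $v_s$.

By the Wold decomposition, every covariance stationary process satisfies Assumption 1 with $D=\bar c=0$. This includes long memory, spectral peaks of any number and sharpness, and the stationary processes of Dou and Müller (2021). The noise $v_t$ need not be independent, so $x_t$ need not be linear.

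Positive $D$ allows integration of any order, seasonal unit roots and cointegration, with arbitrary initial values. The autoregression in MSK has $D=1$. Its multivariate version has $D=k$, with $p$ the determinant of the autoregressive polynomial. The term $\mu_t$ allows arbitrary deterministic trends and breaks.

**Assumption 2.** One of the following holds.

(a) $\{\zeta_t,v_t\}$ is jointly Gaussian.

(b) For some $b\ge1$, every vector of $N\le2d^2$ finite linear combinations of the entries of $\{e_t\}$ that has identity covariance matrix has a density bounded by $b^N$.

Condition (b) does not restrict the filter. Livshyts, Paouris and Pivovarov (2016) show that an $N$-dimensional orthogonal projection of independent variables with densities at most $\bar f$ has density at most $(\sqrt2\bar f)^N$. Hence (b) holds for every $B(L)$ if $\zeta_t=0$ and the entries of $\{v_t\}$ are independent with uniformly bounded densities. By conditioning, it is enough that $v_t$ contain an independent additive component of this kind.

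Define
$$
n_\alpha:=\begin{cases}k+D+\bar c&\text{under Assumption 2(a),}\\ k\log(eb/\alpha)+D+\bar c&\text{under Assumption 2(b).}\end{cases}
$$

### 2.2 A Finite-Sample Bound for the Wald Statistic

Under these assumptions $G$ need not obey a law of large numbers. It may be smaller than its expectation by an arbitrary factor in a random direction. The first proposition shows that it is nevertheless comparable to a matrix known at time zero.

**Proposition 1.** *Suppose that Assumptions 1–2 hold. There is an $\mathcal H_0$-measurable positive definite matrix $\bar G$ such that, for every $\alpha\in(0,1/2]$ with $T\ge2d+D+1+\sqrt{l_\alpha}$,*
$$
\Pr\big(e^{-\ell}\bar G\le G\le e^{\ell}\bar G\big)\ge1-\alpha/2,\qquad \ell:=C\big(n_\alpha+\sqrt{l_\alpha}\big).
$$

The universal critical value follows.

**Proposition 2.** *Suppose that the conditions of Proposition 1 hold. Let $\varepsilon_t$ be adapted, with $E[e^{\lambda\varepsilon_t}\mid\mathcal H_{t-1}]\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$, and let $S:=\sum_{t=1}^Tz_{t-1}\varepsilon_t$. Then*
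$$
\Pr\Big(\sigma^{-1}(S'G^{-1}S)^{1/2}>\sqrt{2l_\alpha}+C\sqrt{kn_\alpha}\Big)\le\alpha. \tag{3}
$$
*For every stationary Gaussian predictor, the critical value in (3) is $\sqrt{2l_\alpha}+Ck$.*

When $\varepsilon_t=u_t$ is $N(0,\sigma^2)$ given $\mathcal H_{t-1}$, the statistic in (3) is the largest absolute least squares $t$-statistic over all linear combinations of $\gamma$. When $u_t$ has conditional $\tau$-quantile zero and no atom there, (3) applies to the quantile score $\varepsilon_t=\tau-I\{u_t<0\}$ with $\sigma=1/2$. In the Gaussian case, the ratio of our critical value to the normal one tends to one as $\alpha\to0$.

The time invariance in Assumption 1 cannot be dropped. Let $u_t$ be i.i.d. $N(0,1)$, $x_0=0$ and $x_t=x_{t-1}+u_t/t$. Put $b_T:=\sum_{s=1}^T(T-s)/(sT)\sim\log T$. The numerator $\sum(x_{t-1}-\bar x)u_t$ of the $t$-statistic has mean $-b_T$ and variance at most $2b_T$, while $E\sum(x_{t-1}-\bar x)^2=b_T$. The $t$-statistic therefore diverges, even with a single Gaussian predictor.

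## 3 Inference

We now fix $\tau\in(0,1)$, $k$, $D$, $\bar c$ and $b$, and let $T\to\infty$. The results hold along every sequence of data-generating processes that satisfies the assumptions, so they are uniform. Let $\psi_t:=\tau-I\{u_t<0\}$.

**Assumption 3.** There is a constant $M$ such that, for all $t$ and $T$:

(a) $u_t$ has a density $f_t$ given $\mathcal H_{t-1}$ that is bounded by $M$ and $M$-Lipschitz, and $E[1/f_t(0)]\le M$;

(b) $E\psi_t=0$, and $E[\psi_tv_s]=0$ for $s<t$;

(c) $\|a'v_t\|_6\le M|a|$ for all $a$, and the strong mixing coefficient between $\mathcal H_t$ and $\sigma\{(u_s,v_s):s\ge t+j\}$ is at most $Mj^{-13}$ for $j\ge1$.

Part (b) holds if $\gamma'z_{t-1}$ is the $\tau$-quantile of $y_t$ given the lagged predictors and $v_t$ is a function of the current and lagged predictors. As in MSK, $\psi_t$ may be serially correlated. Part (c) restricts the innovations and not the predictors. Its exponents have not been optimized.

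Let $\widehat\gamma$ be the quantile regression estimator, with residuals $\widehat u_t$, and let $\widehat g_t:=z_{t-1}(\tau-I\{\widehat u_t<0\})$. Define the usual kernel and Bartlett HAC estimators
$$
\widehat J:=\frac1{2h}\sum_{t}I\{|\widehat u_t|\le h\}z_{t-1}z_{t-1}',\qquad
\widehat V:=\sum_{s,t}\Big(1-\frac{|s-t|}m\Big)_+\widehat g_s\widehat g_t'.
$$
Standard errors are computed from $\widehat J^{-1}\widehat V\widehat J^{-1}$. The Wald statistic
$$
W:=(\widehat\gamma-\gamma)'\widehat J\widehat V^{-1}\widehat J(\widehat\gamma-\gamma)
$$
bounds the square of every HAC $t$-statistic. Let $\pi_t:=z_{t-1}'G^{-1}z_{t-1}$ be the leverage of observation $t$.

**Assumption 4.** (a) $T\sum_t\pi_t^2=O_p(1)$. (b) $m^{-1}+mT^{-1/2}\to0$ and $h+h^{-1}T^{-1/2}\to0$.

Part (a) concerns an observable quantity. Lemma 4 shows that it holds uniformly over all stationary Gaussian predictors, and over stationary non-Gaussian ones under a moment condition. In the local-to-unity model it follows from the functional central limit theorem.

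Let $\widehat\rho$ be the smallest number for which $e^{-\widehat\rho}G\le\widehat V\le e^{\widehat\rho}G$. The condition $\widehat\rho=O_p(1)$ says that the long-run variance is nondegenerate. It is automatic when $\psi_t$ is a martingale difference sequence.

**Proposition 3.** *Suppose that Assumptions 1–4 hold and $\widehat\rho=O_p(1)$. Then, with an absolute constant $C$,*
$$
\limsup_{T\to\infty}\Pr\Big(\sqrt W>\sqrt{2l_\alpha}+C\sqrt{k(n_\alpha+\widehat\rho)}\Big)\le\alpha .
$$

Thus the ordinary estimator and standard errors give uniformly valid marginal and joint tests once the critical value is raised by a bounded amount.

### 3.1 A Switching Procedure for Multiple Predictors

The constant delivered by our proof is large. A training sample yields a procedure without unspecified constants, in the manner of a partial Bayes factor (O'Hagan, 1995).

Fix $r\in(0,1)$ and let $T_1:=[rT]$. Let $G_1$ and $G_2$ be the design matrices for $t\le T_1$ and $t>T_1$. Compute $\widehat\gamma_2$, $\widehat J_2$ and $\widehat V_2$ from the observations $t>T_1$. With $P:=\tau(1-\tau)G_1$, define the confidence ellipsoid
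$$
\mathcal C(\alpha):=\Big\{g:(\widehat\gamma_2-g)'\widehat J_2(P+\widehat V_2)^{-1}\widehat J_2(\widehat\gamma_2-g)\le2l_\alpha+\log\det(I+P^{-1}\widehat V_2)\Big\}.
$$

**Assumption 5.** $\operatorname{tr}(G_i^{-1}G)=O_p(1)$ for $i=1,2$.

This assumption holds in each of the cases listed after Assumption 4, for the same reasons.

Like Elliott, Müller and Watson (2015) and MSK, we switch to standard inference when the data permit it. Our rule does not estimate any autoregressive root. Take $T_0\to\infty$ with $T_0/T\to0$, and take $\epsilon_T\to0$. Let $J_0$ and $V_0$ be $T/T_0$ times the versions of $\widehat J$ and $\widehat V$ computed from the first $T_0$ observations. Let $\mathcal D$ be the event
$$
(1-\epsilon_T)\widehat J\le J_0\le(1+\epsilon_T)\widehat J,\qquad(1-\epsilon_T)\widehat V\le V_0\le(1+\epsilon_T)\widehat V .
$$
The *switching interval* for $a'\gamma$ is the standard HAC interval of level $1-\alpha_1$ on $\mathcal D$. Otherwise it is $\{a'g:g\in\mathcal C(\alpha_2)\}$.

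**Proposition 4.** *Suppose that Assumptions 1–5 hold.*

*(a) $\liminf_{T\to\infty}\Pr(\gamma\in\mathcal C(\alpha))\ge1-\alpha$, and $\sup_{g\in\mathcal C(\alpha)}(g-\gamma)'G(g-\gamma)=O_p(1)$.*

*(b) If also $\widehat\rho=O_p(1)$, the switching interval has asymptotic coverage at least $1-\alpha_1-\alpha_2$ and length $O_p\big((a'G^{-1}a)^{1/2}\big)$.*

The length has the order of the conventional standard error. This is $T^{-1}$ for local-to-unity predictors and $T^{-1/2}$ for short-memory ones. Suppose further that $\widehat J/T$ and $J_0/T$ approach a fixed positive definite matrix with errors $o_p(\epsilon_T)$, and likewise $\widehat V/T$ and $V_0/T$. Then $\Pr(\mathcal D)\to1$, and the procedure reduces to standard inference at level $\alpha_1$.

## 4 Power of Uniformly Valid Tests

Let $\mathcal G_k$ be the class of models in which:

- $(x_t,u_t)$ is jointly stationary and Gaussian, and $\{\mathcal H_t\}$ is its natural filtration;
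- $u_t$ is independent of $\mathcal H_{t-1}$, with $\tau$-quantile zero and variance in $[1/2,1]$.

The joint Wold decomposition shows that Assumptions 1, 2(a) and 3 hold throughout $\mathcal G_k$ with $D=0$. Lemma 4 gives Assumptions 4(a) and 5.

Let $\gamma_1$ be the first slope, and let $s_T^2$ be the corresponding diagonal entry of $G^{-1}$. In $\mathcal G_k$, the standard errors of both least squares and quantile regression are asymptotically proportional to $s_T$. By Proposition 2, the least squares interval with half-length $(\sqrt{2l_\alpha}+Ck)s_T$ has finite-sample coverage at least $1-\alpha$ on $\mathcal G_k$. The next result shows that the factor $k$ is unavoidable.

**Proposition 5.** *For every $\eta\in(0,1)$ there are $c_\eta>0$ and $k_\eta$ such that the following holds for all $k\ge k_\eta$ and $T\ge k^2$.*

*(a) Every test of $\gamma_1=0$ with level $\alpha$ on $\mathcal G_k$ has power at most $\alpha+\eta$ at some model in $\mathcal G_k$ under which $\Pr(\gamma_1\ge c_\eta ks_T)\ge1-\eta$.*

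*(b) Every confidence interval for $\gamma_1$ with coverage at least $1-\alpha$ on $\mathcal G_k$ has, at some model in $\mathcal G_k$, length at least $c_\eta ks_T$ with probability at least $1-2\alpha-2\eta$.*

For fixed $\alpha<1/2$, the worst-case length of the best valid interval is therefore of exact order $k$ standard errors. The worst-case $1-\alpha$ quantile of the least squares Wald statistic is of exact order $k^2$, compared with $k$ under strict exogeneity.

The lower bound arises because smooth controls obscure the direction of time. After they are partialled out, a predictor that responds to past returns can be almost indistinguishable from one that anticipates future returns.

## 5 Conclusion

For time-invariant predictor dynamics, and subject to a density condition, conventional standard errors are correct up to a factor that depends on neither the sample size nor the persistence. For stationary Gaussian predictors the factor is of order $k$, and no procedure has a smaller worst-case order. Valid inference at the conventional rate thus needs no model of persistence, even with several predictors and serially correlated quantile scores.

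Our results determine the order of the universal critical value but not its best constant. The switching procedure may be conservative, and we have not studied it by simulation. Finding the exact universal critical value for small $k$ would be a useful next step.

## Appendix A: Proofs

### A.1 Proof of Proposition 1

Let $K:=2d+\lceil\sqrt{l_\alpha}\rceil$ under Assumption 2(a), and $K:=2d$ under Assumption 2(b). Put $n:=K+D\le T$ and, in this proof only, $m:=[T/n]$. Then $nm\le T<2nm$. Define the $d\times d$ matrix
$$
\Lambda:=\operatorname{diag}\Big(0,\sum_{j=0}^{T-1}A_jA_j'\Big).
$$

*Step 1: a variance bound.* Let $p_m(L):=\prod_{i=1}^D(1-\phi_i^mL)$. Then $p_m(L^m)=r(L)p(L)$ for a polynomial $r$ of degree at most $D(m-1)$.

For $s=0,\dots,m-1$, let $Y_s$ be the $K\times d$ matrix with rows $p_m(L^m)z_t'$ at the dates $t=s+(D+i)m$, $0\le i<K$. Each date is used at most once, and only $z_0,\dots,z_{T-1}$ appear. The absolute coefficients of $p_m$ sum to at most $2^De^{\bar c}$, so Young's inequality gives
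$$
\sum_{s}Y_s'Y_s\le4^De^{2\bar c}G. \tag{4}
$$
We claim that, for all $\beta\in\mathbb R^K$ and $\theta=(a_0,a')'\in\mathbb R^d$,
$$
\operatorname{var}(\beta'Y_s\theta)\ge\sigma_0^2|\beta|^2\,\theta'\Lambda\theta,\qquad\sigma_0:=e^{-\bar c}16^{-n}. \tag{5}
$$

By (2), the centered part of $\beta'Y_s\theta$ is $q(L^m)r(L)a'e_t$ at $t=s+(n-1)m$. Here $q$ has degree less than $K$, and its coefficients are the entries of $\beta$.

Reflect across the unit circle those roots of $q$ that lie inside it. This gives $\kappa_0\ge0$ and $q_0(L)=\prod_{i=1}^{K-1}(1-\kappa_iL)$, with $|\kappa_i|\le1$, such that $|q|=\kappa_0|q_0|$ on the circle. Parseval's identity gives $|\beta|\le2^{K-1}\kappa_0$.

Put $Q:=q_0p_m$ and $F(L):=Q(L^m)A(L)'a$. Since $\zeta$ is uncorrelated with $v$, Parseval's identity also gives
$$
\operatorname{var}(\beta'Y_s\theta)\ge\kappa_0^2\|F\|^2,
$$
where $\|F\|$ is the $\ell^2$-norm of the coefficients of $F$.

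As formal power series, $A(L)'a=F(L)/Q(L^m)$. The polynomial $Q$ is a product of $n-1$ factors $1-\kappa L$ with $|\kappa|\le(1+\bar c/T)^m$. If $jm<T$, then $j<2n$, and the coefficient of $L^j$ in $1/Q$ has modulus at most $e^{\bar c}\binom{n-2+j}{j}$. These bounds sum to at most $e^{\bar c}\binom{3n-2}{n-1}\le e^{\bar c}8^n$. Young's inequality, applied to the first $T$ coefficients, gives $(\theta'\Lambda\theta)^{1/2}\le e^{\bar c}8^n\|F\|$. This proves (5).

*Step 2: a lower bound on $G$.* Call $s$ bad if $Y_s'Y_s\not\ge\epsilon^2\sigma_0^2\Lambda$. Let $C_1$ be the constant in Lemma 1.

Under Assumption 2(a), choose $\epsilon$ by $C_1\sqrt d\,\epsilon=e^{-K}$. By (5) and Lemma 1, $s$ is bad with probability at most $e^{-K(K-d+1)}\le\alpha/8$.

Under Assumption 2(b), $Y_s$ is an affine function of a centered vector $\xi\in\mathbb R^N$, $N\le2d^2$, with identity covariance matrix and density at most $b^N$. Let $\alpha':=\alpha/16$, and let $g$ be standard normal in $\mathbb R^N$. Apply Markov's inequality outside the ball $|\xi|^2\le N/\alpha'$ and compare densities inside it. For every Borel set $E$, this gives
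$$
\Pr(\xi\in E)\le\alpha'+\big(5b/\sqrt{\alpha'}\big)^N\Pr\big(g/\sqrt{\alpha'}\in E\big).
$$
Replacing $\xi$ by $g/\sqrt{\alpha'}$ gives a Gaussian matrix that still satisfies (5). Choose $C_1\sqrt d\,\epsilon=\alpha'(5b/\sqrt{\alpha'})^{-2d}$. Lemma 1 then shows that $s$ is bad with probability at most $2\alpha'=\alpha/8$.

In either case, Markov's inequality shows that at least $m/2\ge T/(4n)$ values of $s$ are not bad, with probability at least $1-\alpha/4$. On that event, (4) gives
$$
T\Lambda\le e^{\ell_1}G,\qquad\ell_1:=C\big(n_\alpha+\sqrt{l_\alpha}\big). \tag{6}
$$

*Step 3: the matrix $\bar G$.* Write $z_t=z_t^0+z_t^1$, where $z_t^0:=(1,x_t^{0\prime})'$. Let $G^0$ and $G^1$ be the corresponding design matrices, and set
$$
\bar G:=G^0+T\Lambda,\qquad U:=\operatorname{tr}\big((T\Lambda)^+G^1\big).
$$
By (1), each $z^1_t$ with $t<T$ lies in the range of $\Lambda$, and $EG^1\le T\Lambda$. Hence $G^1\le UT\Lambda$ and $EU\le k$.

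With probability at least $1-\alpha/4$, we have $U\le4k/\alpha$. Under Assumption 2(a), $U$ is a weighted sum of independent $\chi^2_1$ variables, so $Ee^{U/(4k)}\le\sqrt2$ and this bound improves to $U\le4k(l_\alpha+2)$.

We always have $G\le2G^0+2G^1\le2(1+U)\bar G$, so $\bar G$ is positive definite. Under (6), we also have
$$
\bar G\le2G+2G^1+T\Lambda\le\{2+(2U+1)e^{\ell_1}\}G .
$$
Inserting the bounds on $U$ completes the proof. ∎

### A.2 Proof of Proposition 2

Take $\sigma=1$. For each $\lambda\in\mathbb R^d$, we have $E[\exp(\lambda'S-\lambda'G\lambda/2)\mid\mathcal H_0]\le1$. Integrate over $\lambda\sim N(0,P^{-1})$, where $P$ is positive definite and $\mathcal H_0$-measurable, and apply Markov's inequality. With probability at least $1-\alpha/2$,
$$
S'(P+G)^{-1}S\le2\log(2/\alpha)+\log\det(I+P^{-1}G).
$$
Take $P=\delta e^{-\ell}\bar G$ with $\delta:=1/(1+l_\alpha)$. On the event of Proposition 1, $P\le\delta G$ and $G\le\delta^{-1}e^{2\ell}P$. Thus, with probability at least $1-\alpha$,
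$$
S'G^{-1}S\le(1+\delta)\big\{2\log(2/\alpha)+d\log(1+e^{2\ell}/\delta)\big\}\le2l_\alpha+Ck\big(n_\alpha+\sqrt{l_\alpha}\big). \tag{7}
$$
Since $k\le n_\alpha$, the right side is at most $(\sqrt{2l_\alpha}+C\sqrt{kn_\alpha})^2$. ∎

### A.3 Proof of Proposition 3

The statistics are invariant under nonsingular linear transformations of the regressors. We therefore replace $z_{t-1}$ by $w_t:=\bar G^{-1/2}z_{t-1}$, here and in Section A.4. In these coordinates $G$ and $G^{-1}$ are $O_p(1)$ by Proposition 1. Lemma 2 shows that Lemma 3 applies with $\widehat S=\widehat J(\widehat\gamma-\gamma)$.

Let $\delta:=1/(1+l_\alpha)$. For each integer $j\ge1$, apply Lemma 3 with $P=\delta e^{-\ell-j}I$ and level $\alpha2^{-j-1}$. Suppose that $j-1\le\widehat\rho<j$ and that the event of Proposition 1 occurs. Then $P\le\delta\widehat V$ and $\widehat V\le\delta^{-1}e^{2\ell+2j}P$. Outside the exceptional event of Lemma 3, it follows that
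$$
W\le(1+\delta)\big\{2\log(2^{j+1}/\alpha)+d\log(1+e^{2\ell+2j}/\delta)\big\}\le2l_\alpha+Ck\big(n_\alpha+\widehat\rho+\sqrt{l_\alpha}\big).
$$
For each $j_0$, the upper limit of the failure probability is at most $\alpha+\limsup_T\Pr(\widehat\rho\ge j_0)$. Let $j_0\to\infty$ and conclude as after (7). ∎

### A.4 Proof of Proposition 4

(a) Apply Lemma 2 to the observations $t>T_1$. The matrix $P$ is $\mathcal H_{T_1}$-measurable, and $P$ and $P^{-1}$ are $O_p(1)$ by Assumption 5. Lemma 3 with $\widehat S=\widehat J_2(\widehat\gamma_2-\gamma)$ gives the coverage. The bound on the diameter holds because $\widehat\gamma_2-\gamma$, $\widehat J_2^{-1}$, $\widehat V_2$ and $G$ are also $O_p(1)$.

(b) The bound on the length follows from (a) and Lemma 2. For the coverage, it suffices to show that on $\mathcal D$ the HAC $t$-statistic differs by $o_p(1)$ from an asymptotically standard normal variable.

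In the new coordinates $a$ is $\mathcal H_0$-measurable. Hence
$$
\beta:=J_0^{-1}a\big/\big(a'J_0^{-1}V_0J_0^{-1}a\big)^{1/2}
$$
is $\mathcal H_{T_0}$-measurable. It is $O_p(1)$ on $\mathcal D$, so we may set it to zero where it is undefined or exceeds a large constant in norm.

Let $\xi_t$ be the martingale differences in Lemma 2. Hölder's inequality gives $\sum_{t\le T_0}E[|\xi_t|^2\mid\mathcal H_0]=O_p((T_0/T)^{1/3})$. On $\mathcal D$, the $t$-statistic therefore equals $\sum_{t>T_0}\beta'\xi_t+o_p(1)$, and $\sum_{t>T_0}(\beta'\xi_t)^2=1+o_p(1)$.

Append $T$ independent symmetric terms $\pm T^{-1/2}$ to the array $\{\beta'\xi_t\}_{T_0<t\le T}$, and stop when the sum of squares first reaches one. The largest term tends to zero in $L^2$, conditionally on $\mathcal H_0$, and the stopped sum of squares tends to one. The martingale central limit theorem shows that the stopped sum converges to $N(0,1)$.

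On $\mathcal D$, the stopped sum and the sum at $T$ differ by a martingale segment with quadratic variation $o_p(1)$. By Lenglart's inequality, they differ by $o_p(1)$. The standard interval thus contributes at most $\alpha_1+o(1)$ to the noncoverage probability, and $\mathcal C(\alpha_2)$ contributes at most $\alpha_2+o(1)$. ∎

### A.5 Proof of Proposition 5

Let $n:=[(k+1)/4]$, $r:=4n-2\le k-1$ and $\lambda:=T/n^2\ge1$. Let $\kappa>0$ be small.

*Step 1: a polynomial kernel.* Define the polynomial $F$ of degree $n-1$ by $F(\sin^2\vartheta)=\{\sin(n\vartheta)/(n\sin\vartheta)\}^2$. Put
$$
b_l:=\kappa\lambda^{-3}F(l/T)^4\quad(1\le l\le T),\qquad a_j:=\sum_{j<l\le T}(l-j)b_l\quad(j\ge0).
$$
The second differences of $a_j$ are the $b_j$. Hence $a_j=a(j)$ for $0\le j\le T$, where $a(\cdot)$ is a polynomial of degree at most $r$.

We have $F(l/T)\le\min(1,\lambda/l)$, and $F(l/T)\ge4/\pi^2$ for $l\le\lambda$. Summation gives
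$$
a_0\ge\frac{c\kappa}\lambda,\qquad a_j\le\frac{C\kappa}{\lambda}\min(1,\lambda/j)^2,\qquad0\le a_j-a_{j+1}\le\frac{C\kappa}{\lambda^2}\min(1,\lambda/j)^3. \tag{8}
$$
For $|\omega|\le\pi$, define $g(\omega):=\min\{1,1/(\lambda|\omega|)\}$, $\widehat a(\omega):=\sum_{j\ge0}a_je^{\mathrm ij\omega}$, and
$$
\varphi(\omega):=2\operatorname{Re}\widehat a(\omega)-a_0=\sum_{l=1}^Tb_l\frac{\sin^2(l\omega/2)}{\sin^2(\omega/2)} .
$$
By (8) and summation by parts, $|\widehat a|\le C\kappa g$ and $\varphi\le C\kappa$. Since $\sum_{l\le\lambda}\sin^2(l\omega/2)\ge c\lambda\min(1,\lambda^2\omega^2)$, we also have $\varphi\ge c\kappa g^2$. Thus, for small $\kappa$,
$$
f:=\varphi-|\widehat a|^2\ge c\kappa g^2,\qquad a_0\le1/2. \tag{9}
$$

*Step 2: two models.* Let $y_t$ be i.i.d. $N(0,1)$. Let $\nu_t$ be an independent centered stationary Gaussian process with spectral density $f/(2\pi)$. For $\epsilon>0$, define
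$$
X_t^1:=\nu_t+\sum_{j\ge0}a_jy_{t+j},\qquad X_t^0:=\nu_t-\sum_{j\ge1}e^{-\epsilon j}a(-j)y_{t-j}.
$$
The variable $y_t$ is independent of its own past and $\{X_s^0:s\le t\}$. So $X^0_t$ is a predetermined predictor of $y_t$ with slope zero.

Next let $u_t:=y_t-X_t^1$. Its spectral density is $(|1-\widehat a|^2+f)/(2\pi)=(1-a_0)/(2\pi)$, so it is white noise with variance $1-a_0$. Moreover, $E[u_ty_s]=0$ for $s<t$ and $E[u_ty_t]=1-a_0$. It follows that $E[u_tX_s^1]=0$ for $s\le t$. So $X_t^1$ is a predetermined predictor of $y_t$ with slope one.

Let $q_t$ consist of the constant and the real and imaginary parts of $Z_le^{\mathrm il\delta t}$, $1\le l\le r/2$. Here the $Z_l$ are independent standard complex normal variables, independent of everything else, and $\delta>0$ is small.

In model $i\in\{0,1\}$, take $X_t^i+\beta'q_t$ as the first predictor of $y_t$, where $\beta\in\mathbb R^{r+1}$. The other predictors are the $r$ nonconstant entries of $q_t$ and $k-1-r$ independent Gaussian white noises. After the error quantile is absorbed in the intercept, model $i$ belongs to $\mathcal G_k$ and has $\gamma_1=i$, for every $\beta$.

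*Step 3: the models are close.* Draw $\beta$ from $N(0,R^2I)$. On $t=1,\dots,T$, the entries of $q_t$ span the kernel of the filter $\Pi_\delta(L):=\prod_{|l|\le r/2}(1-e^{\mathrm il\delta}L)$. As $R\to\infty$, a fixed shift within this kernel has a vanishing effect on the law of $(\beta'q_t)_{t\le T}$. The total variation distance between the two mixtures therefore tends to the distance between the laws of
$$
\big((y_t)_{1\le t\le T},\ (\Pi_\delta(L)X_t^i)_{r+2\le t\le T}\big),\qquad i=0,1. \tag{10}
$$
These laws are Gaussian. By (9), they remain nondegenerate in the limits below, so convergence of covariances implies convergence in total variation.

Let $\delta\to0$, so that the filter becomes $(1-L)^{r+1}$. Then let $\epsilon\to0$. The derivative of order $r+1$ of $e^{-\epsilon j}a(-j)$ is bounded by a constant, depending on $T$, times $\epsilon(1+\epsilon j)^re^{-\epsilon j}$. The contribution of $\{y_s:s\le0\}$ to $(1-L)^{r+1}X_t^0$ therefore has variance $O(\epsilon)$.

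Also, $\sum_{s=1}^Ta(s-t)y_s$ is a polynomial in $t$ of degree at most $r$, so the filter removes it. Consequently,
$$
(1-L)^{r+1}X_t^0\to(1-L)^{r+1}(X_t^1-N_t)\quad\text{in }L^2,\qquad N_t:=\sum_{s>T}a_{s-t}y_s .
$$
It remains to bound the effect of $N=(N_1,\dots,N_T)'$, which is independent of $\nu$ and $y_1,\dots,y_T$. Let $\Gamma$ be the covariance matrix of $(\nu_1,\dots,\nu_T)'$. By convexity, the Kullback–Leibler divergence due to adding $N$ is at most $E[N'\Gamma^{-1}N]/2$.

Let $w\in\mathbb R^T$, and let $\widetilde w$ be any finitely supported extension of $w$ to $\mathbb Z$. The Cauchy–Schwarz inequality in the frequency domain and (9) give
$$
w'\Gamma^{-1}w\le\frac1{2\pi}\int\frac{|\sum_t\widetilde w_te^{\mathrm it\omega}|^2}{f(\omega)}d\omega\le\frac C\kappa\sum_t\big\{\widetilde w_t^2+\lambda^2(\widetilde w_t-\widetilde w_{t-1})^2\big\}.
$$
Apply this with $\widetilde w_t=a_{s-T+|t-T|}$ and sum over $s>T$. By (8),
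$$
E[N'\Gamma^{-1}N]\le\frac C\kappa\sum_{j\ge1}j\big\{a_j^2+\lambda^2(a_j-a_{j+1})^2\big\}\le C\kappa .
$$
By Pinsker's inequality, the limiting distance between the laws in (10) is at most $C\sqrt\kappa$. Choose $\kappa$, depending only on $\eta$, so that this is below $\eta/2$. Then choose $\epsilon$, $\delta$ and $R$, in that order, so that the two mixtures are within $\eta$ of each other. A test of level $\alpha$ has average power at most $\alpha+\eta$ under the mixture for model 1. It therefore has power at most $\alpha+\eta$ for some $\beta$.

*Step 4: the standard error.* In model 1, $s_T^{-2}=|X^1|^2-|HX^1|^2$ for every $\beta$. Here $H$ projects on the other $k$ columns of the design and is independent of $X^1$.

The process $X^1$ has spectral density $\varphi/(2\pi)$. Its $T\times T$ covariance matrix thus has norm at most $C\kappa$ and trace $Ta_0\ge c\kappa k^2$. It follows that $E|HX^1|^2\le C\kappa k$ and $\operatorname{var}|X^1|^2\le C\kappa Ta_0$.

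By the inequalities of Markov and Chebyshev, $s_T^{-2}\ge Ta_0/2$ with probability at least $1-C/k$. On that event $\gamma_1=1\ge c\sqrt\kappa\,ks_T$, which proves (a).

For (b), apply (a) to the test that rejects when the interval excludes zero. At the resulting model, the interval contains both $0$ and $\gamma_1$ with probability at least $1-2\alpha-\eta$. ∎

## Appendix B: Auxiliary Results

The first lemma allows arbitrary correlation among the entries of a Gaussian matrix. Nie (2021) bounds the smallest singular value of such a matrix under a small-ball condition and a bound on its norm. We need a bound that involves neither the norm nor the mean.

**Lemma 1.** *Let $Y$ be a $K\times d$ matrix with jointly Gaussian entries and arbitrary mean, where $K\ge2d$. Let $\Lambda\ge0$, and suppose that $\operatorname{var}(\beta'Y\theta)\ge|\beta|^2\theta'\Lambda\theta$ for all $\beta$ and $\theta$. Then, for an absolute constant $C_1$ and all $\epsilon>0$,*
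$$
\Pr(Y'Y\not\ge\epsilon^2\Lambda)\le(C_1\sqrt d\,\epsilon)^{K-d+1}.
$$

*Proof.* Adding independent $N(0,\eta^2)$ variables to the entries makes the hypothesis hold with $\Lambda+\eta^2I$. The event in question is open, so Fatou's lemma allows us to let $\eta\to0$ at the end. After a change of basis, we may therefore assume that $\Lambda=I$ and that $Y$ is nondegenerate. We may also assume that $\delta:=2\sqrt d\,\epsilon\le1/2$.

Let $g$ be uniform on the unit sphere of $\mathbb R^d$ and independent of $Y$. Let $\theta$ be the unit vector in the direction of $(Y'Y)^{-1/2}g$. Given $Y$, its density with respect to the uniform distribution is
$$
\det(Y'Y)^{1/2}\,|Y\theta|^{-d}. \tag{11}
$$
Moreover, $|Y\theta|\le\sigma_{\min}(Y)/|g_1|$, where $g_1$ is the coordinate of $g$ along the last right singular vector of $Y$. The Paley–Zygmund inequality gives $\Pr(|g_1|\ge1/(2\sqrt d)\mid Y)\ge3/16$. Hence
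$$
\Pr(\sigma_{\min}(Y)\le\epsilon)\le\tfrac{16}3\Pr(|Y\theta|\le\delta).
$$

We evaluate the right side using (11) and Fubini's theorem. Fix a unit vector $\theta$ and complete it to an orthonormal basis $\theta,\theta_2,\dots,\theta_d$. Under the original Gaussian law, regression on $y:=Y\theta$ gives $Y=Z+\mathcal M(y)$, with $\mathcal M$ linear and $Z$ independent of $y$.

Write $y=s\omega$, with $s\in\mathbb R$ and $\omega$ in a unit half-sphere. Then
$$
\det(Y'Y)^{1/2}=|s|\,|\Xi(s)|,\qquad\Xi(s):=\omega\wedge Y\theta_2\wedge\dots\wedge Y\theta_d .
$$
For fixed $(\theta,Z,\omega)$, the exterior product $\Xi$ is a vector-valued polynomial in $s$ of degree less than $d$.

The polar Jacobian is $|s|^{K-1}$. Under the joint law of $(Y,\theta)$, the conditional density of $s$ given $(\theta,Z,\omega)$ is therefore proportional to
$$
|s|^{K-d}\,|\Xi(s)|\exp(\beta_1s-\beta_2s^2/2).
$$
Here $0<\beta_2\le1$, because $\operatorname{var}(y)\ge I$. Changing the sign of $\omega$ if necessary, we take $\beta_1\ge0$.

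The integral of this function over $[-\delta,\delta]$ is at most $2\delta^{K-d+1}e^{\beta_1/2}\max_{[-1,1]}|\Xi|$. Its integral over $[1/2,1]$ is at least $2^{d-K}e^{(\beta_1-1)/2}\int_{1/2}^1|\Xi|$.

For the nodes $1/2+(i+u)/(2d)$, $0\le i<d$, with $u\in[0,1]$, the Lagrange basis polynomials are bounded on $[-1,1]$ by
$$
\frac{(4d)^{d-1}}{i!\,(d-1-i)!}\le(8e)^{d-1}.
$$
Interpolating and averaging over $u$ gives $\max_{[-1,1]}|\Xi|\le C^d\int_{1/2}^1|\Xi|$. Hence $\Pr(|Y\theta|\le\delta)\le C^d(2\delta)^{K-d+1}$. The result follows because $K-d+1>d$. ∎

The next lemma applies to the full sample. Under Assumption 5 it also applies to the subsample $t>T_1$, with all sums and estimators restricted accordingly. Estimators are expressed in terms of the regressors $w_t=\bar G^{-1/2}z_{t-1}$.

**Lemma 2.** *Suppose that Assumptions 1–4 hold. There are martingale differences $\xi_t$ with $\sum_tE[|\xi_t|^3\mid\mathcal H_0]=O_p(T^{-1/2})$ for which the following holds. Let $S:=\sum\xi_t$, $V:=\sum\xi_t\xi_t'$ and $J:=\sum f_t(0)w_tw_t'$. Then $S$, $V$, $J$ and $J^{-1}$ are $O_p(1)$, and*
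$$
\widehat\gamma-\gamma=J^{-1}S+o_p(1),\qquad\widehat J=J+o_p(1),\qquad\widehat V=V+o_p(1).
$$

*Proof.* We use the inequality of McLeish (1975). If $X$ is measurable with respect to a $\sigma$-field whose strong mixing coefficient with $\mathcal H$ is $\varrho$, then
$$
\|E[X\mid\mathcal H]-EX\|_p\le6\varrho^{1/p-1/q}\|X\|_q,\qquad1\le p\le q\le\infty. \tag{12}
$$

*Moments.* Write $v_s=\sum_{i\ge0}(E[v_s\mid\mathcal H_{s-i}]-E[v_s\mid\mathcal H_{s-i-1}])$. For each $i$, apply Burkholder's inequality and (12) with $(p,q)=(4,6)$. Summing over $i$ gives, for nonrandom matrices $a_s$,
$$
\Big\|\sum_sa_sv_s\Big\|_4\le C\Big(\sum_s\|a_s\|_F^2\Big)^{1/2}. \tag{13}
$$
By (1),
$$
w_t=w_t^0+N\sum_{s=1}^{t-1}a_{t-1-s}v_s,\qquad a_j:=((T\Lambda)^+)^{1/2}(0,A_j')'.
$$
Here $w_t^0$ and $N:=\bar G^{-1/2}(T\Lambda)^{1/2}$ are $\mathcal H_0$-measurable, $N$ has operator norm at most one, and $\sum_{j<T}\|a_j\|_F^2\le k/T$.

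Proposition 1 and Assumption 4(a) give $\sum|w_t|^4=O_p(1/T)$. By (13), also $\sum|w_t^0|^4=O_p(1/T)$. In all expectations below, we multiply $w_t$ by the indicator of the $\mathcal H_0$-measurable event $\{T\sum|w_t^0|^4\le M'\}$. Its probability is arbitrarily close to one for large $M'$. We then have
$$
\sum E|w_t|^4\le CT^{-1},\qquad\sum E|w_t|^3\le CT^{-1/2}. \tag{14}
$$

*Martingale approximation.* We use the decomposition of Gordin (1969). Let $g_t:=w_t\psi_t$, $R_t:=\sum_{s=t+1}^TE[g_s\mid\mathcal H_t]$ and $\xi_t:=g_t+R_t-R_{t-1}$. The $\xi_t$ are martingale differences.

For $s=t+j$ with $j\ge1$, let $w_{s,t}$ be $w_s$ with the terms in $v_{t+1},\dots,v_{s-1}$ removed. Then
$$
E[g_s\mid\mathcal H_t]=w_{s,t}E[\psi_s\mid\mathcal H_t]+N\sum_{t<i<s}E[a_{s-1-i}v_i\psi_s\mid\mathcal H_t]. \tag{15}
$$
For fixed $j$, measure both terms in the norm $(\sum_tE|\cdot|^3)^{1/3}$. By (12), $\|E[\psi_s\mid\mathcal H_t]\|_{12}\le Cj^{-13/12}$. By (13), $\sum_tE|w_{t+j,t}|^4\le C/T$. Hölder's inequality then bounds the first term by $CT^{-1/6}j^{-13/12}$.

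Each summand in the second term has $L^3$-norm at most $CT^{-1/2}j^{-13/6}$. If $i-t\ge j/2$, this follows from Assumption 3(b) and (12) with $(p,q)=(3,6)$. Otherwise, condition first on $\mathcal H_i$ and use $\|E[\psi_s\mid\mathcal H_i]\|_6\le Cj^{-13/6}$. The second term in (15) thus has norm at most $CT^{-1/6}j^{-7/6}$. Summing over $j$ gives
$$
\sum E|R_t|^3+\sum E|\xi_t|^3\le CT^{-1/2}. \tag{16}
$$
Hence $\sum E|R_t|^2+\sum E|\xi_t|^2\le C$ and $\max_t|R_t|=o_p(1)$. In particular, $S$ and $V$ are $O_p(1)$, and $\sum g_t=S+o_p(1)$.

*The estimator.* Clearly $J=O_p(1)$. By (14) and Assumption 3(a), $E\sum|w_t|^2I\{f_t(0)<\epsilon\}\le C\sqrt\epsilon$. Since $(\sum w_tw_t')^{-1}=O_p(1)$, it follows that $J^{-1}=O_p(1)$.

By the identity of Knight (1998), the objective function at $\gamma+\theta$ minus its value at $\gamma$ is
$$
-\theta'\sum g_t+\sum r_t(\theta),\qquad r_t(\theta):=\int_0^{w_t'\theta}\big(I\{u_t\le s\}-I\{u_t\le0\}\big)ds .
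$$
We have $E[r_t\mid\mathcal H_{t-1}]=f_t(0)(w_t'\theta)^2/2+O(|w_t'\theta|^3)$ and $E[r_t^2\mid\mathcal H_{t-1}]\le C|w_t'\theta|^3$. By (14), $\sum r_t(\theta)=\theta'J\theta/2+o_p(1)$ for each $\theta$.

Convexity and the tightness of $J$ make this approximation uniform on compact sets, as in Pollard (1991). Since $J^{-1}$ and $S$ are tight, the minimizer is $J^{-1}S+o_p(1)$.

*The matrix $\widehat J$.* Work on the event $|\widehat\gamma-\gamma|\le M'$. Replacing $\widehat u_t$ by $u_t$ changes $\widehat J$ by at most
$$
(2h)^{-1}\sum|w_t|^2I\big\{\big||u_t|-h\big|\le M'|w_t|\big\},
$$
which has mean $O(h^{-1}T^{-1/2})$.

Next replace each summand by its conditional mean. The error is a martingale sum, and its absolute moment of order $3/2$ is $O((Th)^{-1/2})$ by the von Bahr–Esseen inequality. The sum of the conditional means is $J+O_p(h)$.

*The matrix $\widehat V$.* For an array $X_t$ that vanishes outside the sample, the Bartlett estimator is
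$$
\Omega(X):=\frac1m\sum_{i\in\mathbb Z}\Big(\sum_{t=i+1}^{i+m}X_t\Big)\Big(\sum_{t=i+1}^{i+m}X_t\Big)'.
$$
Thus $(\theta'\Omega(X)\theta)^{1/2}$ is a seminorm in $X$, and $\operatorname{tr}\Omega(X)\le m\sum|X_t|^2$. On the same event,
$$
\operatorname{tr}\Omega(\widehat g-g)\le m\sum|w_t|^2I\{|u_t|\le M'|w_t|\}=O_p(mT^{-1/2}).
$$
By telescoping,
$$
\operatorname{tr}\Omega(g-\xi)\le\frac4m\sum|R_t|^2+4\max_t|R_t|^2=o_p(1).
$$
Finally, $\Omega(\xi)-V=\sum(\xi_tU_t'+U_t\xi_t')$, where $U_t:=\sum_{j=1}^{m-1}(1-j/m)\xi_{t-j}$. Burkholder's inequality and (16) give $\sum E|U_t|^3\le Cm^{3/2}T^{-1/2}$. The von Bahr–Esseen and Cauchy–Schwarz inequalities then give
$$
E\|\Omega(\xi)-V\|_F^{3/2}\le Cm^{3/4}T^{-1/2}\to0 .
$$
Hence $\widehat V=V+o_p(1)$. ∎

**Lemma 3.** *Let $\xi_t$, $t_0<t\le T$, be martingale differences with $\Delta:=\sum E[|\xi_t|^3\mid\mathcal H_{t-1}]=o_p(1)$. Suppose that $S:=\sum\xi_t$ and $V:=\sum\xi_t\xi_t'$ are $O_p(1)$. Let $P$ be positive definite and $\mathcal H_{t_0}$-measurable, with $P$ and $P^{-1}$ both $O_p(1)$. If $\widehat S=S+o_p(1)$ and $\widehat V=V+o_p(1)$, then*
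$$
\limsup_{T\to\infty}\Pr\Big(\widehat S'(P+\widehat V)^{-1}\widehat S>2l_\alpha+\log\det(I+P^{-1}\widehat V)\Big)\le\alpha .
$$

*Proof.* For all real $x$, $e^{x-x^2/2}\le1+x+|x|^3$. Hence $\exp(\lambda'S-\lambda'V\lambda/2-|\lambda|^3\Delta)$ has mean at most one given $\mathcal H_{t_0}$. So does its integral over $\lambda\sim N(0,P^{-1})$. By tightness, that integral equals
$$
\det(I+P^{-1}\widehat V)^{-1/2}\exp\{\widehat S'(P+\widehat V)^{-1}\widehat S/2\}\,(1+o_p(1)).
$$
Markov's inequality completes the proof. ∎

The last lemma verifies the design conditions without restricting the spectrum. Its moment condition holds for all Gaussian processes.

**Lemma 4.** *Suppose that Assumptions 1–2 hold with $D=0$, constant $\mu_t$ and covariance stationary $e_t$. Suppose that $\|X\|_{4d}\le M\|X\|_2$ for every finite linear combination $X$ of the entries of $\{e_t\}$. Then Assumptions 4(a) and 5 hold.*

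*Proof.* Replace $z_t$ by $(Z,e_t')'$, where $Z$ is an independent standard normal variable. This changes neither the leverages nor the traces in Assumption 5.

For dates $s=(s_1<\dots<s_d)$, let $\Delta_s:=\det(z_{s_1},\dots,z_{s_d})$. Let $\mathcal I$ be the set of regressor dates in the full sample or in either subsample, with design matrix $G_{\mathcal I}$. The Cauchy–Binet formula gives
$$
\det G_{\mathcal I}=\sum_{s\subset\mathcal I}\Delta_s^2,\qquad\pi_{t+1}\det G=\sum_{s\ni t}\Delta_s^2 .
$$
Each $\Delta_s$ is a homogeneous polynomial of degree $d$ in at most $d^2$ standardized variables. These variables have a bounded joint density and bounded moments of order $4d$.

Let $\delta_s$ be the Frobenius norm of the symmetric coefficient tensor of this polynomial. Then $\|\Delta_s\|_4\le C\delta_s$. Compactness of the set of polynomials of unit norm gives $\Pr(|\Delta_s|<\epsilon\delta_s)\le\varpi(\epsilon)$, where $\varpi(\epsilon)\to0$ as $\epsilon\to0$, uniformly in $s$ and $T$.

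Put $F_{\mathcal I}:=\sum_{s\subset\mathcal I}\delta_s^2$, and write $F$ for its full-sample value. Markov's inequality gives
$$
\det G=O_p(F),\qquad\Pr(\det G_{\mathcal I}<\epsilon^2F_{\mathcal I}/2)\le2\varpi(\epsilon). \tag{17}
$$

Let $z^{(1)},\dots,z^{(d)}$ be independent copies of $z$. The field $\Phi(t_1,\dots,t_d):=\det(z_{t_1}^{(1)},\dots,z_{t_d}^{(d)})$ is covariance stationary on $\mathbb Z^d$. Let $\nu$ be its spectral measure. Polarization gives
$$
(d!)^2\delta_s^2=E\Big[\sum_\sigma\operatorname{sgn}(\sigma)\Phi(s_{\sigma(1)},\dots,s_{\sigma(d)})\Big]^2=\int\big|\det(e^{\mathrm i\omega_js_l})_{j,l}\big|^2\,\nu(d\omega), \tag{18}
$$
where the sum is over permutations.

Every linear combination $f$ of $d$ exponentials $e^{\mathrm i\omega_jt}$ satisfies the Turán-type inequality
$$
|f(t)|^2\le\frac CT\sum_{s\in\mathcal I}|f(s)|^2,\qquad0\le t<T, \tag{19}
$$
for large $T$. To see this, take an integer step $j$ between $|\mathcal I|/(4d)$ and $|\mathcal I|/(2d)$. Along $t+j\mathbb Z$, the function $f$ satisfies a recurrence of order $d$ in either direction, with coefficients bounded by $2^d$. This progression contains $d$ consecutive points of $\mathcal I\setminus\{t\}$, all within a bounded number of steps of $t$. Hence
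$$
|f(t)|^2\le C\sum_{0<|i|\le C}|f(t+ij)|^2I\{t+ij\in\mathcal I\}.
$$
Averaging over $j$ gives (19).

For distinct frequencies, (19) bounds the leverages of the $d$ exponentials by $C/T$. It also bounds their full-sample Gram matrix by $C$ times their Gram matrix on $\mathcal I$. For repeated frequencies, the integrand in (18) vanishes. Applying the Cauchy–Binet formula under the integral in (18) therefore gives
$$
F\le CF_{\mathcal I},\qquad\sum_{s\ni t}\delta_s^2\le CF/T .
$$
By (17), $\det G/\det G_{\mathcal I}=O_p(1)$. Since $G_{\mathcal I}\le G$, this proves Assumption 5. Also $\|\pi_t\det G\|_2\le CF/T$, which together with (17) proves Assumption 4(a). ∎
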